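\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Progressions in sets of small doubling]
{Progressions in sets of small doubling, without the Bogolyubov--Ruzsa lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Henriot's theorem that a large finite subset $A$ of an abelian group with $|A+A| \leq c(\log|A|)(\log\log|A|)^{-7}|A|$ contains a nontrivial three-term arithmetic progression. The proof allows doubling as large as $\exp[c(\log|A|)^{1/47}]$. The same lemmas give his companion theorem on long progressions and cosets in $A+A$, with the same bounds. We use no modelling lemma, no Freiman-type structure theorem and no Bourgain systems.
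\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to find arithmetic progressions in a set of small doubling, and in its sumset, without first determining the structure of the set. Call a subset $A$ of an abelian group \emph{progression-free} when every solution of $x+z=2\cdot y$ in $A$ has $x=y=z$. Call an arithmetic progression \emph{proper} when its terms are distinct.

Sanders~\cite{SRoth} proved that a progression-free subset of $\{1,\dots,N\}$ has density at most $(\log N)^{-1+o(1)}$. Such bounds do not pass easily to sets of small doubling in a general abelian group, because these sets need not have a dense model~\cite{GR}. Sanders~\cite{S3aps} nevertheless showed that every progression-free set has doubling at least $(\log|A|)^{1/3-o(1)}$. Henriot~\cite[Theorem~3]{H} raised the exponent to that of the dense case.\footnote{As in~\cite{H}, we assume $|A|\geq e^e$ when $\log\log|A|$ appears.}

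\begin{theorem}[Henriot]\label{thm:three}
For some absolute constant $c>0$, no finite subset $A$ of an abelian group with
\[
|A+A|\leq c(\log|A|)(\log\log|A|)^{-7}\cdot|A|
\]
is progression-free.
\end{theorem}

His proof locates a dense piece of $A$ in a coset progression by Sanders' Bogolyubov--Ruzsa lemma~\cite{SBR}, and then adapts the argument of~\cite{SRoth} to Bourgain systems. Today the second step could be replaced by the theorem of Kelley and Meka~\cite{KM,BS1}. That is the shortest route we know of in the literature, and it gives a quasi-polynomial bound, but it still rests on two long papers. We prove a bound of that shape directly.

\begin{theorem}\label{thm:quasi}
Let $A$ be a finite, nonempty, progression-free subset of an abelian group with $|A+A|\leq K|A|$. Then $\log|A|\leq C(\log 2K)^{47}$, where $C$ is an absolute constant.
\end{theorem}

Since $(\log 2K)^{47}\ll K$, this contains Theorem~\ref{thm:three}.

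The second result of~\cite{H} concerns long progressions in sumsets, a subject begun by Bourgain~\cite{B90}. It extends to all abelian groups the symmetric case of a theorem of Croot, {\L}aba and Sisask~\cite{CLS} on sets of integers, again by way of~\cite{SBR}. We reprove it as well.

\begin{theorem}[{Henriot~\cite[Theorem~5]{H}}]\label{thm:long}
There is an absolute constant $c>0$ with the following property. If $A$ is a finite subset of an abelian group, $|A+A|\leq K|A|$ and $K\leq c(\log|A|)(\log\log|A|)^{-5}$, then $A+A$ contains a proper arithmetic progression or a coset of a subgroup of size at least
\[
\exp\bigg[c\Big(\frac{\log|A|}{K(\log 2K)^3}\Big)^{1/2}\bigg].
\]
\end{theorem}

Apart from basic Fourier analysis, we quote only the Pl\"unnecke--Ruzsa inequality and a moment bound for the binomial distribution. In particular the dense case of Roth's theorem is proved here, not assumed.

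\section{Overview}

The proof of Theorem~\ref{thm:quasi} begins with the observation that very little structure is needed. If $2A-2A$ contains a progression or subgroup $P$, then $A$ has density at least $K^{-5}$ on a translate of $P$. With bounds of Kelley--Meka strength, it is enough that $\log|P|$ exceed a fixed power of $\log K$. So small a set $P$ can be found by pigeonholing. Random sampling gives a large set $X\subset A$ with $n(X-X)\subset 2A-2A$. Averaging gives many $x$ such that $x,2\cdot x,4\cdot x,\dots,2^r\cdot x$ all lie in $X-X$. Binary expansion then places the first $2^r$ multiples of $x$ in $r(X-X)$. This is done in Sections~\ref{sec:periods} and~\ref{sec:three}. The sampling is due to Croot and Sisask~\cite{CS}. The use of powers of two goes back to Croot, Ruzsa and Schoen~\cite{CRS}, and the two ideas were combined for sets of integers in~\cite{CS}. We add the treatment of torsion, and the remark that this combination can replace~\cite{SBR}.

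Section~\ref{sec:spectral} contains a local form of Chang's lemma~\cite{C}, which takes the place of Sanders' local spectral analysis~\cite{Sother}. It is proved by Lee's entropy method~\cite{L}. We run that method against an exponentially decaying weight, so that the only hypothesis is a growth condition on sumsets.

Section~\ref{sec:roth} proves the dense case. The strategy of positivity, sifting and almost-periodicity belongs to Kelley and Meka~\cite{KM}, and we follow the Bohr set version of Bloom and Sisask~\cite{BS1,BS2}. We shorten it by iterating a property inherited by subsets, and by merging their H\"older and unbalancing steps into one comparison of Fourier coefficients. A related comparison appears in~\cite[Section~1]{BS1}.

Section~\ref{sec:long} proves Theorem~\ref{thm:long} by the smoothing and packing scheme of~\cite{CLS}, which~\cite{H} also follows. Powers of two again replace the coset progression.

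\section{Notation}

\textit{Sets.} We work in a discrete abelian group $G$, which is finite only when we say so. We write $nX$ for the $n$-fold sumset, with $0X=\{0\}$, and $n\cdot X=\{n\cdot x:x\in X\}$. The symbols $\E_X$ and $\E_{x\in X}$ denote uniform averages, and $\E_\mu$ denotes the average against a probability measure $\mu$. The letters $c,C$ denote positive absolute constants that may vary, and all implied constants are absolute.

\textit{Doubling.} From now on, the hypothesis $|A+A|\leq K|A|$ includes that $A$ is finite and nonempty and that $K\geq e^2$. This changes only the constants in our theorems. We put $L=\log K$. The Pl\"unnecke--Ruzsa inequality (see~\cite{P}) states that $|mA-nA|\leq K^{m+n}|A|$ for $m,n\geq0$, and we use it without comment.

\textit{Functions.} Let $\tau_tf(z)=f(z+t)$ and $\|f\|_{p,W}=(\sum_{z\in W}|f(z)|^p)^{1/p}$, omitting $W$ when $W=G$. Let $\wh f(\gamma)=\sum_zf(z)\overline{\gamma(z)}$, the dual group carrying its Haar probability measure. The large spectrum of a finite nonempty set $X$ is
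\[
\Spec(X)=\{\gamma:|\E_X\gamma|\geq\tfrac12\}.
\]

\textit{Bohr sets.} For a finite set $\Gamma$ of characters and $0<\rho\leq1$, the Bohr set of rank $|\Gamma|$ and radius $\rho$ is
\[
B(\Gamma,\rho)=\{x:|1-\gamma(x)|\leq\rho\text{ for all }\gamma\in\Gamma\}.
\]
Cutting the circle into at most $8/\rho$ arcs of length at most $\rho$, we see that every finite set $Y$ has a subset $Y'$ with
\begin{equation}\label{eq:bohr}
|Y'|\geq(\rho/8)^{|\Gamma|}|Y|\quad\text{and}\quad Y'-Y'\subset B(\Gamma,\rho).
\end{equation}

\textit{Moments.} If $\xi$ is the average of $k$ independent $\{0,1\}$-valued variables of mean $\theta$, and $p\geq2$, then
\begin{equation}\label{eq:moment}
(\E|\xi-\theta|^p)^{1/p}\ll\sqrt{p\theta/k}+p/k.
\end{equation}
This is the moment form of Bernstein's inequality~\cite[Chapter~2]{BLM}.

\section{Almost-periods and their multiples}\label{sec:periods}

We start with the Croot--Sisask lemma~\cite{CS}, in a form that covers our three applications.

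\begin{lemma}[Sampling]\label{lem:sample}
Let $p,M\geq2$ and $\eps,\eta\in(0,1]$. Let $S,T,U,W$ be finite nonempty sets with $|U+T|\leq M|U|$, and put $f=\E_{u\in U}\tau_u1_S$. There is a set $X\subset T$ with $|X|\geq M^{-Cp/(\eps^2\eta)}|T|$ such that
\[
\|\tau_tf-\tau_{t'}f\|_{p,W}\leq\eps\max_{s\in T}\|\tau_sf+\eta\|_{p,W}
\qquad(t,t'\in X).
\]
The right-hand side is always at most $2\eps|W|^{1/p}$.
\end{lemma}

\begin{proof}
Take $k=\lceil Cp/(\eps^2\eta)\rceil$, so that the left side of~\eqref{eq:moment} is at most $\frac\eps4(\theta+\eta)$ for every $\theta$. For $y\in(U+T)^k$ let $F_y=\frac1k\sum_i\tau_{y_i}1_S$. Fix $t\in T$ and choose $y$ uniformly from $(U+t)^k$. Then $F_y(z)$ is an average of $k$ independent $\{0,1\}$-valued variables of mean $\tau_tf(z)$. Summing $p$-th moments over $z\in W$ and using Markov's inequality, we find that at least $\frac12|U|^k$ tuples $y$ satisfy
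\[
\|F_y-\tau_tf\|_{p,W}\leq\tfrac\eps2\|\tau_tf+\eta\|_{p,W}.
\]
There are at most $M^k|U|^k$ tuples in all, so a single $y$ satisfies this for at least $|T|/(2M^k)$ values of $t$. Let $X$ be the set of these values, and apply the triangle inequality.
\end{proof}

The next proposition is all the structure that we extract from small doubling. The choice of $f$ in its proof is that of Sanders~\cite{SBR}.

\begin{proposition}[Powers of two]\label{prop:powers}
Suppose that $|A+A|\leq K|A|$, and let $n,s\geq1$ be integers. There are sets $Y\subset A$ and $V\subset A-A$, with $0\in V$, such that
\[
|Y|\geq e^{-Csn^2L^2}|A|,\qquad nV\subset2A-2A,\qquad
2^i\cdot(Y-Y)\subset V\quad(0\leq i\leq s).
\]
\end{proposition}

\begin{proof}
The function $f=\E_{a\in A}\tau_a1_{A+A}$ equals $1$ on $A$ and vanishes outside $2A-A$. Its translates $\tau_tf$ with $t\in A$ vanish outside $W=2A-2A$. Apply Lemma~\ref{lem:sample} with $U=T=A$, $M=K$, $p=L$, $\eta=1$ and $\eps=c/n$. We get $X\subset A$ with $|X|\geq e^{-Cn^2L^2}|A|$, and we put $V=X-X$. For $v\in nV$, the triangle inequality gives
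\[
\|\tau_vf-f\|_p\leq2n\eps(K^4|A|)^{1/p}<|A|^{1/p}.
\]
Hence $f(a+v)\neq0$ for some $a\in A$, and so $v\in2A-2A$.

We now construct nested sets $Y_i$ and elements $t_i$ with $2^i\cdot Y_i\subset t_i+X$, starting from $Y_0=X$ and $t_0=0$. For each $y\in Y_i$ there are $|X|$ elements $t$ with $2^{i+1}\cdot y\in t+X$. All of them lie in $2\cdot t_i+2A-A$, a set of size at most $K^3|A|$. Therefore some $t=t_{i+1}$ serves for all $y$ in a set $Y_{i+1}\subset Y_i$ of size at least $|Y_i||X|/(K^3|A|)$. Take $Y=Y_s$.
\end{proof}

The multiples of an element of small order do not form a long proper progression. As in~\cite[Section~8]{H}, we then look for a subgroup.

\begin{lemma}[Progression or subgroup]\label{lem:dichotomy}
Let $r\geq1$ be an integer, let $Z$ be a set with $|Z|\geq2^r$, and put $Q=\{j\cdot x:0\leq j<2^r,\ x\in Z\}$. Then $rQ$ contains a proper arithmetic progression or a subgroup $P$ with $2^r\leq|P|\leq4^r$. If $|2^r\cdot Z|\geq2^r$, then in the subgroup case we may take $|P|$ odd.
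\end{lemma}

\begin{proof}
If some $x\in Z$ has order at least $2^r$, possibly infinite, take $P=\{j\cdot x:0\leq j<2^r\}$. Otherwise the groups $\langle x\rangle$ with $x\in Z$ lie in $Q$ and have order less than $2^r$, and their sum contains $Z$. Starting from $\{0\}$, add them one at a time, skipping those already contained in the sum, until the size reaches $2^r$. Each addition multiplies the size by a factor between $2$ and $2^r$. So there are at most $r$ additions, and the final size is at most $4^r$. For the last assertion, use instead the groups $\langle2^r\cdot x\rangle\subset\langle x\rangle$, which have odd order.
\end{proof}

\section{Spectral analysis under slow growth}\label{sec:spectral}

\begin{lemma}[Local Chang lemma]\label{lem:chang}
Let $D\geq1$, and let $X,V$ be finite nonempty sets with
\[
\sum_{j\geq0}e^{-j/40}|X+jV|\leq e^D|X|.
\]
There is a set $\Lambda$ of at most $CD$ characters such that $|1-\gamma(v)|\leq\frac14$ for all $\gamma\in\Spec(X)$ and $v\in V\cap B(\Lambda,c/D)$.
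\end{lemma}

\begin{proof}
Put $\delta=1/40$ and $w=\sum_{j\geq0}e^{-\delta j}1_{X+jV}$. Then $w\geq1$ on $X$, and $\tau_vw\geq e^{-\delta}w$ for $v\in V$. For a bounded real function $F$ let
\[
\Phi(F)=\E_XF-\log\sum_zw(z)e^{F(z)}.
\]
Jensen's inequality and the hypothesis give $\Phi(F)\leq-\log|X|\leq\Phi(0)+D$.

Consider the functions $\phi=\re(\omega\gamma)$, where $\gamma$ is a character and $|\omega|=1$. Starting from $F=0$, replace $F$ by $F+\delta\phi$ as long as some such $\phi$ raises $\Phi$ by at least $\delta^2$. This stops after at most $D/\delta^2$ steps. Let $\Lambda$ be the set of characters used, and let $\nu$ be the probability measure proportional to $we^F$ for the final $F$. Since $e^u\leq1+u+u^2$ for $|u|\leq1$, every $\phi$ satisfies
\[
\delta^2>\Phi(F+\delta\phi)-\Phi(F)=\delta\E_X\phi-\log\E_\nu e^{\delta\phi}
\geq\delta(\E_X\phi-\E_\nu\phi)-\delta^2.
\]
Varying $\omega$, we get $|\E_X\gamma-\E_\nu\gamma|\leq2\delta$ for every $\gamma$. Thus $|\E_\nu\gamma|\geq\frac9{20}$ on $\Spec(X)$.

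If $v\in V\cap B(\Lambda,\delta^2/D)$, then $|\tau_vF-F|\leq\delta$, so $\tau_v\nu\geq(1-2\delta)\nu$. As $\nu$ and $\tau_v\nu$ both have mass $1$,
\[
|1-\gamma(v)|\,|\E_\nu\gamma|\leq\|\tau_v\nu-\nu\|_1\leq4\delta=\tfrac1{10}.
\]
For $\gamma\in\Spec(X)$ this gives $|1-\gamma(v)|\leq\frac29$.
\end{proof}

\section{Roth's theorem for groups of odd order}\label{sec:roth}

In this section we prove the Kelley--Meka theorem~\cite{KM}, with the exponent of Bloom and Sisask~\cite{BS2}. The statement for all groups of odd order can be found in~\cite{FHHK}.

\begin{proposition}[Dense case]\label{prop:dense}
If $G$ has odd order $N$ and $A\subset G$ is a progression-free set of density $\alpha_0>0$, then $\log N\ll(\log(2/\alpha_0))^9$.
\end{proposition}

Fix such $G$ and $A$, with $N\geq3$. Put $R=\lceil C_0\alpha_0^{-1}\log N\rceil$ and $\lambda=\log R$, where $C_0$ is a sufficiently large absolute constant. We iterate the following property, which passes to subsets and is unaffected by translating $A$.

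\begin{definition}
A set $B$ is \emph{$\alpha$-rich} if for every probability measure $\mu$ supported on $B$ there is $z\in G$ with $\mu(A-z)\geq\alpha$.
\end{definition}

\begin{lemma}[Iterative lemma]\label{lem:iterate}
Suppose that $B(\Gamma,\rho)$ is $\alpha$-rich, where $\alpha\geq\alpha_0$, and that $|B(\Gamma,\rho R^{-10})|\geq R^2$. Then there is a $1.05\alpha$-rich Bohr set of rank at most $|\Gamma|+C\lambda^6$ and radius $\rho R^{-10}$.
\end{lemma}

\begin{proof}
\textit{Step 1: choice of scales.} We need only a crude form of Bourgain's regularity~\cite{B99}. Given $\sigma\leq1$, divide $[\sigma/2,\sigma]$ into $R^2$ equal intervals. Since $(1+1/R)^{R^2}\geq2^R>N$, the size of $B(\Gamma,\cdot)$ grows by a factor at most $1+1/R$ across one of them. Take its left endpoint as a radius. Doing this for $\sigma=\rho(2R^3)^{1-i}$, $1\leq i\leq4$, gives Bohr sets $B_1\supset\dots\supset B_4\supset B(\Gamma,\rho R^{-10})$ with
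\begin{equation}\label{eq:regular}
RB_{i+1}\subset B_i\quad\text{and}\quad|B_i+RB_{i+1}|\leq(1+1/R)|B_i|\qquad(i=1,2,3).
\end{equation}
In particular, a translate of $B_i$ by an element of $RB_{i+1}$ misses at most $|B_i|/R$ points of $B_i$.

Suppose that $A$ has density greater than $1.1\alpha$ on some $z+B_i$ with $i\in\{1,2\}$. Then every probability measure $\mu$ on $B_3$ has $\E_{y\in z+B_i}\mu(A-y)\geq1.1\alpha-1/R\geq1.05\alpha$, and we are done. So assume that this does not happen. Apply richness to the average of two measures: the uniform measure on $B_1$, and the law of $x-y$ for independent uniform $x,y\in B_2$. Each gives every translate of $A$ mass at most $1.1\alpha$. After translating $A$, we therefore have, with $A_1=A\cap B_1$,
\begin{equation}\label{eq:twoscales}
\alpha_1:=|A_1|/|B_1|\geq0.9\alpha\quad\text{and}\quad\Prob_{x,y\in B_2}(x-y\in A)\geq0.9\alpha.
\end{equation}
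Note that $R\alpha_1\geq0.9C_0$ is large. Put $\Omega=2\cdot B_2$, $T=2\cdot B_3$ and $V=2\cdot B_4$. Doubling is an automorphism of $G$, so these are Bohr sets with the same ranks and radii as $B_2,B_3,B_4$, and they are related to each other as in~\eqref{eq:regular}.

\smallskip
\textit{Step 2: positivity.} Let $g=\alpha_1^{-1}1_{A_1}-1_{B_1}$, and define
\begin{gather*}
\phi(t)=\frac1{|B_1|}\sum_zg(z)g(t-z),\qquad
\psi(t)=\frac1{|B_1|}\sum_zg(z)g(t+z),\\
h(t)=\frac{|A_1\cap(A_1-t)|}{\alpha_1^2|B_1|}.
\end{gather*}
For $t\in\Omega-\Omega\subset RB_2$, expanding the products and using~\eqref{eq:regular} gives
\[
\psi(t)=h(t)-1+O\Big(\frac1{R\alpha_1}\Big),\qquad
\phi(t)=\frac{|A_1\cap(t-A_1)|}{\alpha_1^2|B_1|}-1+O\Big(\frac1{R\alpha_1}\Big).
\]
If also $t\in2\cdot A$, then $|A_1\cap(t-A_1)|\leq1$ because $A$ is progression-free. Since $|B_1|\geq R^2$, we then have $1-\phi(t)\geq1.9$.

Now let $t=x-y$ for independent uniform $x,y\in\Omega$, and let $q=2\lceil50\lambda\rceil$. Every character has $\E\gamma(t)=|\E_\Omega\gamma|^2\geq0$. Moreover $\phi=\sum_\gamma a_\gamma\gamma$ and $\psi=\sum_\gamma|a_\gamma|\gamma$, where $a_\gamma=\wh g(\gamma)^2/(N|B_1|)$. Expanding the $q$-th powers and comparing term by term, and then using~\eqref{eq:twoscales} and the evenness of $q$, we obtain
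\[
\E(1+\psi(t))^q\geq\E(1-\phi(t))^q\geq0.9\alpha\cdot1.9^q\geq1.85^q.
\]
By Minkowski's inequality, $\E h(t)^q\geq1.8^q$.

\smallskip
\textit{Step 3: sifting.} Let $S=\{t:h(t)\geq1.7\}$. Choose $z_1,\dots,z_q$ independently and uniformly from $B_1-\Omega$, and let $U=\Omega\cap\bigcap_i(A_1-z_i)$. For $x,y\in\Omega$ we have $\Prob(x,y\in U)=(\beta h(x-y))^q$, where $\beta=\alpha_1^2|B_1|/|B_1-\Omega|\geq\alpha_1^2/2$. Hence
\[
\E\sum_{x,y\in U}\big(1-100\cdot1_{x-y\notin S}\big)
\geq\beta^q|\Omega|^2(1.8^q-100\cdot1.7^q)\geq\beta^q|\Omega|^2.
\]
Fix $U$ for which the sum is at least $\beta^q|\Omega|^2$. Then
\begin{equation}\label{eq:sifted}
|U|\geq e^{-C\lambda^2}|\Omega|\quad\text{and}\quad\Prob_{x,y\in U}(x-y\in S)\geq0.99.
\end{equation}

\smallskip
\textit{Step 4: almost-periodicity.} Let $W=\Omega+RT$ and $M=2|\Omega|/|U|$, so that $|T-U|\leq|W|\leq M|U|$ and $\log M\ll\lambda^2$. Let $\ell=\lceil\lambda\rceil$. Apply Lemma~\ref{lem:sample} to $f=\E_{y\in U}\tau_{-y}1_S$, with $p=2+\log M$, $\eta=1$ and $\eps=c/\ell$. We get $X\subset T$ with $|X|\geq e^{-C\lambda^6}|T|$. If $t,t'\in X$ and $v\in(\ell-1)(X-X)$, then $U+v-t'\subset W$, so H\"older's inequality gives
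\[
\E_{x\in U}|f(x+v+t-t')-f(x+v)|\leq2\eps(|W|/|U|)^{1/p}\leq0.01/\ell.
\]
Using this $\ell$ times with~\eqref{eq:sifted}, we find that every $v\in\ell(X-X)$ has $\Prob_{x,y\in U}(x-y+v\in S)\geq0.98$. As $h\geq0$, it follows that $\E_{x,y\in U}h(x-y+v)\geq1.66$.

Write $h=\sum_\gamma b_\gamma\gamma$. Then $b_\gamma\geq0$ and $\sum_\gamma b_\gamma=h(0)=1/\alpha_1$. Taking $v$ to be a sum of $\ell$ independent differences of uniform elements of $X$, we get $\sum_\gamma b_\gamma|\E_U\gamma|^2|\E_X\gamma|^{2\ell}\geq1.66$. The characters outside $\Spec(X)$ contribute at most $4^{-\ell}/\alpha_1\leq1/(R\alpha_1)$, so
\begin{equation}\label{eq:energy}
\sum_{\gamma\in\Spec(X)}b_\gamma\geq1.6.
\end{equation}

\smallskip
\textit{Step 5: the increment.} We have $|X+jV|\leq2|T|$ for $j\leq R$, and $|X+jV|\leq N\leq e^{R/40}$ for all $j$. Hence $\sum_je^{-j/40}|X+jV|\ll|T|$, and Lemma~\ref{lem:chang} applies with $D=C\lambda^6$. The resulting set $V\cap B(\Lambda,c/D)$ contains a Bohr set $B'$ of rank at most $|\Gamma|+C\lambda^6$ and radius $\rho R^{-10}$. On $B'$, each $\gamma\in\Spec(X)$ has $\re\gamma=1-\frac12|1-\gamma|^2\geq\frac{31}{32}$. By~\eqref{eq:energy}, every probability measure $\mu$ on $B'$ satisfies
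\[
1.5\leq\sum_\gamma b_\gamma|\E_\mu\gamma|^2=\E_{x,y\sim\mu}h(x-y)
=\frac{\sum_z\mu(A_1-z)^2}{\alpha_1^2|B_1|}\leq\frac{\max_z\mu(A-z)}{\alpha_1},
\]
where we used $\sum_z\mu(A_1-z)=|A_1|$. Since $1.5\alpha_1\geq1.05\alpha$, the set $B'$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By averaging, $G=B(\emptyset,1)$ is $\alpha_0$-rich. Apply Lemma~\ref{lem:iterate} repeatedly. No Bohr set is $\alpha$-rich with $\alpha>1$, so the size hypothesis fails after $O(\lambda)$ steps. Thus some Bohr set of rank $O(\lambda^7)$ and radius $e^{-O(\lambda^2)}$ has fewer than $R^2$ elements. By~\eqref{eq:bohr} with $Y=G$, this forces $\log N\ll\lambda^9$. Since $\lambda\ll\log(2/\alpha_0)+\log\log N$, the result follows.
\end{proof}

\section{From small doubling to three-term progressions}\label{sec:three}

The passage to the dense case uses only Section~\ref{sec:periods}.

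\begin{proposition}[Transference]\label{prop:transfer}
Let $A$ be progression-free with $|A+A|\leq K|A|$, and let $r\geq1$ be an integer with $\log|A|\geq Cr^5L^2$. Then some abelian group of odd order at least $2^r$ has a progression-free subset of density at least $\frac12K^{-5}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:powers} with $n=r^2$ and $s=r$. By hypothesis $|Y|\geq2^r$. Let $Z=Y-y_0$ for some $y_0\in Y$.

Multiplication by $2^r$ is injective on $Z$. Otherwise some nonzero $x\in Y-Y$ has $2^r\cdot x=0$, and the last nonzero term of $x,2\cdot x,4\cdot x,\dots$ is an element of order $2$ in $V\subset A-A$. Writing it as $a-b$ with $a,b\in A$ gives the nontrivial solution $a+a=2\cdot b$.

Now apply Lemma~\ref{lem:dichotomy}. By binary expansion $Q\subset rV$, so we obtain a set $P\subset r^2V\subset2A-2A$ of size at least $2^r$ which is a proper progression or a subgroup of odd order. Since
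\[
\sum_{z\in A-P}|(A-z)\cap P|=|A||P|\quad\text{and}\quad|A-P|\leq K^5|A|,
\]
some set $(A-z)\cap P$ has density at least $K^{-5}$ in $P$. If $P$ is a subgroup, we are done. If $P$ is a progression, number its terms $0,\dots,m-1$. The indices of the terms in $A-z$ form a progression-free set of integers, and this set remains progression-free in $\Z/(2m-1)\Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:quasi}]
Take $r=\lceil CL^9\rceil$ with $C$ large. By Proposition~\ref{prop:dense}, the conclusion of Proposition~\ref{prop:transfer} is false for this $r$. Hence $\log|A|\ll r^5L^2\ll L^{47}$, which is Theorem~\ref{thm:quasi}. In particular every finite progression-free set has $|A+A|\gg|A|\log|A|$, and Theorem~\ref{thm:three} follows.
\end{proof}

\section{From small doubling to long progressions}\label{sec:long}

Here we use powers of two in a second way. A character that stays near $1$ at all of $x,2\cdot x,\dots,2^s\cdot x$ must be exponentially close to $1$ at $x$.

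\begin{proposition}[Annihilation]\label{prop:annihilate}
Suppose that $|A+A|\leq K|A|$, that $r\geq L$ is an integer, and that $X\subset A$ has $|X|\geq e^{-D}|A|$, where $D\geq L^4$. If $\log|A|\geq CD(r+\log D)$, then there is a proper progression or subgroup $P$ with $2^r\leq|P|\leq4^r$ such that
\[
|1-\gamma(t)|\leq\frac1{2K}\qquad(\gamma\in\Spec(X),\ t\in P).
\]
\end{proposition}

\begin{proof}
Take $Y$ and $V$ from Proposition~\ref{prop:powers} with $n=\lceil200L\rceil$ and $s=5r$. Then $|Y|\geq e^{-CrD}|A|$ and
\[
|X+jV|\leq\big|A+\lceil j/n\rceil(2A-2A)\big|\leq K^5e^{j/50}|A|.
\]
So Lemma~\ref{lem:chang} applies with parameter $O(D)$, and gives a set $\Lambda$ of $O(D)$ characters. By~\eqref{eq:bohr} and the hypothesis on $|A|$, there is $Y'\subset Y$ with $|Y'|\geq2^r$ and $Y'-Y'\subset B(\Lambda,2^{-s}c/D)$. Let $Z=Y'-y_0$ for some $y_0\in Y'$.

Let $x\in Z$ and $\gamma\in\Spec(X)$. For $0\leq i\leq s$ we have $2^i\cdot x\in V\cap B(\Lambda,c/D)$, and so $|1-\gamma(x)^{2^i}|\leq\frac14$. Now $|1-\zeta|\leq\frac14$ implies $|1-\zeta^2|\geq\frac74|1-\zeta|$. Therefore $|1-\gamma(x)|\leq(4/7)^s$. Take $P$ from Lemma~\ref{lem:dichotomy}. Each $t\in P$ is a sum of at most $r2^r$ elements of $Z$, whence
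\[
|1-\gamma(t)|\leq r2^r(4/7)^{5r}\leq\tfrac12e^{-r}\leq\tfrac1{2K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $r=\lfloor c_1(\log|A|/(KL^3))^{1/2}\rfloor$, where $c_1$ is a small absolute constant. If $c$ is small enough in terms of $c_1$, the hypothesis on $K$ gives $L\leq\log\log|A|$ and then $r\geq L$. It suffices to find a proper progression or coset of size at least $2^r$ in $A+A$. Put $p=2r$ and $\ell=\lceil L\rceil+1$.

The function $f=\E_{a\in A}\tau_{-a}1_A$ has support $A+A$ and sum $|A|$. By H\"older's inequality and Parseval's identity,
\begin{equation}\label{eq:fnorms}
\|f\|_p\geq K^{-1}|A+A|^{1/p}\quad\text{and}\quad\int|\wh f(\gamma)|\,d\gamma=1.
\end{equation}
Apply Lemma~\ref{lem:sample} with $S=T=A$, $U=-A$, $W=2A-A$, $M=K^2$, $\eta=1/K$ and $\eps=1/(48\ell)$. For $t\in A$ the function $\tau_tf$ is supported in $W$. Also $|W|^{1/p}\leq e^{3/2}|A|^{1/p}$, so $\|\tau_tf+\eta\|_{p,W}\leq6\|f\|_p$ by~\eqref{eq:fnorms}. We obtain $X\subset A$ with $|X|\geq e^{-D}|A|$, where $D=CrKL^3$, such that $\|\tau_vf-f\|_p\leq\frac18\|f\|_p$ for all $v\in\ell(X-X)$. Let $g=\E\,\tau_vf$, where $v$ is a sum of $\ell$ independent differences of uniform elements of $X$. Then
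\[
\|f-g\|_p\leq\tfrac18\|f\|_p\quad\text{and}\quad\wh g(\gamma)=|\E_X\gamma|^{2\ell}\wh f(\gamma).
\]

Since $r\geq L$, we have $D\geq L^4$ and $D(r+\log D)\ll r^2KL^3\leq c_1^2\log|A|$. So Proposition~\ref{prop:annihilate} applies and provides a set $P$. For $t\in P$, the quantity $|\E_X\gamma|^{2\ell}|1-\gamma(t)|$ is at most $1/(2K)$ on $\Spec(X)$, and at most $2\cdot4^{-\ell}\leq1/(2K)$ elsewhere. Fourier inversion and~\eqref{eq:fnorms} give $\|\tau_tg-g\|_\infty\leq1/(2K)$.

Suppose that no translate of $P$ lies in $A+A$. Then for each $z$ there is $t\in P$ with $f(z+t)=0$, and hence
\[
f(z)\leq|f-g|(z)+\frac1{2K}+\max_{t\in P}|f-g|(z+t).
\]
Take $\ell^p$ norms over $z\in A+A$. By~\eqref{eq:fnorms} and $|P|\leq2^p$,
\[
\|f\|_p\leq(1+|P|^{1/p})\|f-g\|_p+\tfrac12\|f\|_p\leq\tfrac78\|f\|_p,
\]
a contradiction.
\end{proof}

\section{Remarks}

A reader willing to quote Proposition~\ref{prop:dense} needs only Sections~\ref{sec:periods} and~\ref{sec:three} for Theorem~\ref{thm:three}, and these use no characters at all. The obstruction to modelling found in~\cite{GR} does not arise, because Proposition~\ref{prop:transfer} keeps only a very small part of $A$.

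We have not tried to optimize the exponent $47$. Sharper almost-periodicity estimates for dense sets were recently obtained by Fei~\cite{F} and by Hosseini, Kelley and Lovett~\cite{HKL}, the latter also using Lee's method. We have not examined their effect on the bounds above.

\end{document}
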